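\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\KL}{D_{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Learning Against Nature at Every Sample Size:\\ Two-Point Equilibria and the Scope of the $1/\sqrt n$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A decision-maker forms beliefs about a binary state from $n$ signals of unknown quality so as to minimize worst-case regret. Che, Li and Luo (2026) state that the support of Nature's equilibrium strategy collapses to the uninformative experiment at rate $1/\sqrt n$. For symmetric binary signals they conjecture that this support has exactly two points. We prove the conjecture for every $n$, for both quadratic and logarithmic regret. We locate the equilibrium up to a relative error $O(1/n)$, and we find the exact trade-off between robustness and the exponential speed of learning. For general signals, we show that the collapse of the support fails under the stated assumptions, and we prove sharp substitutes. Nature's mass obeys a Gaussian tail bound at the scale $1/\sqrt n$. When the feasible experiments agree on the direction of evidence, we characterize when regret stays positive, show that the whole support then collapses, and identify the limiting regret whenever the feasible set has a tangent set.
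\end{abstract}

\section{Introduction}

A decision-maker (DM) who does not know how reliable her data are must still decide how far to trust them. \citet{CLL}, henceforth CLL, model this problem as a game. The DM commits to a rule that turns $n$ signals about a binary state into a belief. Nature picks the experiment that generates the signals. The DM pays the amount by which her expected score falls short of that of an Oracle who knows the experiment.

CLL's main result, their Theorem 5, states that regret does not vanish and that the most informative experiment in Nature's support has strength $\Theta(1/\sqrt n)$. For symmetric binary signals and quadratic regret, they solve the game for $n\le3$ and in a Gaussian limit. They conjecture that for every $n$ Nature mixes pure noise with a single informative precision. This paper proves the conjecture, and it corrects and sharpens the general theorem.

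We begin with binary signals. For every $n$, under quadratic or logarithmic regret, the equilibrium is unique and Nature's support has exactly two points (Theorem~\ref{thm:two}). The informative precision is $\frac12+c^*n^{-1/2}+O(n^{-3/2})$ (Theorem~\ref{thm:limit}). This control of the finite game determines what robustness costs. The exact minimax rule learns at a sub-exponential rate, as CLL assert. However, a rule whose worst-case regret is higher by at most $e^{-\sqrt n/2}$ attains the Oracle's error exponent. We also find the best exponent compatible with an exponentially small concession (Theorem~\ref{thm:price}).

We then allow any finite signal space, any prior, and any continuously differentiable Bregman generator. Here CLL's statement needs repair. We give a connected set of experiments that satisfies their assumptions, on which every equilibrium with $n$ large uses experiments of strength at least $\frac12$ (Proposition~\ref{prop:counter}). Nature gives these experiments tiny probability, but without them the DM would ignore the evidence they produce.

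Our general result, Theorem~\ref{thm:main}, says what is true. Under CLL's condition on experiments, equilibrium regret times the probability of strength above $r/\sqrt n$ is at most $Ce^{-cr^2}$, for all $n$ and $r$. The example shows that the order $r^2$ is optimal. Under an alignment condition, we obtain a necessary and sufficient condition for regret to stay positive, the collapse of the entire support, and the limiting value of the game. Given CLL's condition, alignment is automatic for binary signals and for monotone experiments.

\section{Model}

\subsection{Primitives}

The state $\theta\in\{0,1\}$ has prior $\mu=\Pr(\theta=1)\in(0,1)$. An experiment $\bp=(\pi_1,\pi_0)$ consists of two distributions on a finite set $\mathcal S$. In state $\theta$ the DM sees the counts $K$ of $n$ independent draws from $\pi_\theta$. The feasible set $\Pi$ is compact. It contains exactly one uninformative experiment, $(\pi^0,\pi^0)$, and we assume that $\pi^0$ has full support. A rule $a$ maps $K$ to a belief in $[0,1]$. The Oracle's posterior is $q=q(K;\bp)$.

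\subsection{Payoff and Regret}

Beliefs are evaluated by the proper scoring rule with strictly convex generator $G$ \citep{Savage}. Put $B_G(q\|a)=G(q)-G(a)-(q-a)G'(a)$ and $\ell(a,\theta)=B_G(\theta\|a)\ge0$. Regret is
\begin{equation}\label{eq:regret}
R_n(a,\bp)=\E\,B_G(q\|a(K))=\E\,\ell(a(K),\theta)-\E\,\ell(q,\theta).
\end{equation}
The \emph{quadratic} rule has $B_G(q\|a)=(q-a)^2$. The \emph{logarithmic} rule has $B_G(q\|a)=\KL(q\|a)$. Section~\ref{sec:binary} treats these two rules. Section~\ref{sec:general}, like CLL's general theorem, treats every strictly convex $G\in C^1[0,1]$.

\subsection{The Robust Learning Problem}

Nature chooses $\sigma\in\Delta(\Pi)$, and $R_n(a,\sigma)=\int R_n(a,\bp)\,d\sigma$. An equilibrium is a saddle point $(a_n,\sigma_n)$ of
\[
V_n=\min_a\max_\sigma R_n(a,\sigma).
\]
The \emph{Bayes rule} $a_\sigma$ is the posterior probability of $\theta=1$ when $\bp$ is drawn from $\sigma$. We call $R_n(a_\sigma,\sigma)$ the \emph{Bayes regret} of $\sigma$. It never exceeds $V_n$.

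\begin{lemma}\label{lem:basic}
An equilibrium exists. In any equilibrium, $a_n=a_{\sigma_n}$ on samples of positive probability, and $R_n(a_n,\bp)\le V_n$ on $\Pi$, with equality on the support of $\sigma_n$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:basic}.\end{proof}

\section{Special Case: Symmetric Binary Signals}\label{sec:binary}

Let $\mu=\frac12$, and let each signal match the state with probability $\pi\in[\frac12,1]$. Here $K$ is the number of high signals. If Nature puts weight $1-w$ on $\frac12$ and weight $w$ on $\pi$, the Bayes rule is
\begin{equation}\label{eq:rule}
a^{w,\pi}(k)=\frac{1-w+2^nw\,\pi^k(1-\pi)^{n-k}}{2(1-w)+2^nw\,[\pi^k(1-\pi)^{n-k}+(1-\pi)^k\pi^{n-k}]}.
\end{equation}

\subsection{Learning from a Finite Sample}

\begin{theorem}\label{thm:two}
Let regret be quadratic or logarithmic, and let $n\ge1$.
\begin{enumerate}
\item The equilibrium is unique. Nature plays $\frac12$ with probability $1-w_n$ and one precision $\pi_n\in(\frac12,1]$ with probability $w_n\in(0,1)$. The DM plays $a_n=a^{w_n,\pi_n}$. No other precision is a best response to $a_n$.
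\item If $n\ge3$, then $\pi_n<1$, and $(w_n,\pi_n)$ is the only pair $(w,\pi)\in(0,1)\times(\frac12,1)$ such that $a=a^{w,\pi}$ satisfies
\[
R_n(a,\pi)=R_n(a,\tfrac12)\qquad\text{and}\qquad \partial_\pi R_n(a,\pi)=0 ,
\]
where $a$ is held fixed in the derivative.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:two}.\end{proof}

Part 1 proves CLL's conjecture and extends it to the logarithmic rule. Part 2 shows that the equations they solve numerically have exactly one interior solution, which is the equilibrium.

\paragraph{Proof Sketch.}
Let $s=\frac12\log\frac{\pi}{1-\pi}$. Up to a positive factor, the derivative of regret is $H(s)-W(s)$. The term $H$ comes from the Oracle. The term $W$ comes from the DM and is a nonnegative combination of exponentials. CLL solve their limit game by showing that the Gaussian analogue of $H-W$ is concave. For finite $n$ concavity fails in general, because $H$ can grow exponentially. We prove instead that
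\[
H''<\tau H\qquad\text{and}\qquad W''\ge\tau W
\]
for a constant $\tau>0$. Hence $H-W$ has no nonpositive local minimum. Regret can therefore only fall, rise and fall, in that order, so it has at most two maximizers.

\subsection{Limit Learning from a Large Sample}

In the limit game, Nature picks $c\ge0$, and the DM observes a draw from $\mathcal N(2c,1)$ if $\theta=1$ and from $\mathcal N(-2c,1)$ if $\theta=0$.

\begin{theorem}\label{thm:limit}
For either scoring rule, the limit game has a unique equilibrium. In it Nature puts weight $1-w^*$ on $0$ and weight $w^*$ on one point $c^*>0$. If $V^*$ is its value, then
\[
\pi_n=\frac12+\frac{c^*}{\sqrt n}+O(n^{-3/2}),\qquad w_n=w^*+O(1/n),\qquad V_n=V^*+O(1/n).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:limit}.\end{proof}

For the quadratic rule, the first assertion is CLL's Theorem 2, and they report $c^*\approx0.799$ and $w^*\approx0.476$. Their Theorem 3 gives weak convergence of Nature's strategy without a rate. Theorems~\ref{thm:two} and~\ref{thm:limit} control the entire support and supply the rate.

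\subsection{The Price of Robustness}

Let regret be quadratic, and let $\mathcal L_n(a,\pi)=\E(a(K)-\theta)^2$ be the loss under a fixed precision $\pi$. The Oracle's loss has exponent $\KL(\frac12\|\pi)$.

\begin{theorem}\label{thm:price}
\begin{enumerate}
\item For $\pi\in(\frac12,1]$,
\[
\mathcal L_n(a_n,\pi)\sim\Big(\frac{1-w^*}{w^*}\Big)^2e^{4c^{*2}+32c^{*2}\pi(1-\pi)}\;e^{-4c^*(2\pi-1)\sqrt n}.
\]
\item Fix $\rho\in(\frac12,1)$. If rules $\tilde a_n$ have worst-case regret at most $V_n+e^{-n\KL(\rho\|1/2)}$, then for every $\pi\in(\frac12,1)$,
\[
\limsup_{n\to\infty}-\frac1n\log\mathcal L_n(\tilde a_n,\pi)\le
\begin{cases}\KL(\rho\|\pi)&\text{if }\pi>\rho,\\0&\text{if }\pi\le\rho.\end{cases}
\]
One such sequence of rules attains this bound, as a limit, for all $\pi$ at once.
\item There are rules with worst-case regret at most $V_n+e^{-\sqrt n/2}$ whose loss has the Oracle's exponent at every $\pi\in(\frac12,1)$.
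\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:price}.\end{proof}

The expression in part 1 appears in CLL's proof of their Theorem 4. That proof substitutes the limit rule for $a_n$ at standardized counts of order $\sqrt n$, where pointwise convergence gives no control. Theorems~\ref{thm:two} and~\ref{thm:limit} justify the conclusion. Parts 2 and 3 show that slow learning comes from insisting on the exact minimax value.

\section{General Case: Bregman Divergence and Finite Signals}\label{sec:general}

\subsection{General Setup}

Let $\mu$ and $\mathcal S$ be arbitrary, and let $G\in C^1[0,1]$ be strictly convex. For functions on $\mathcal S$, write $\ip{f}{f'}=\sum_if(i)f'(i)/\pi^0(i)$ and $|f|=\ip ff^{1/2}$. For an experiment $\bp$, put
\[
x_\theta=\pi_\theta-\pi^0,\qquad x=(x_1,x_0),\qquad |x|=|x_1|+|x_0|,\qquad d(\bp)=\|\pi_1-\pi_0\|_1 .
\]
We call $d$ the \emph{strength} of the experiment. We use three conditions, of which the first is CLL's.
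\begin{description}
\item[(O) Orientation.] $\KL(\pi_\theta\|\pi'_\theta)\le\KL(\pi_\theta\|\pi'_{1-\theta})$ for all $\bp,\bp'\in\Pi$ and both $\theta$.
\item[(A) Alignment.] There is $\kappa>0$ such that, for all $\bp,\bp'\in\Pi$ and both $\theta$,
\[
\ip{x_\theta}{x'_\theta}\ge\kappa|x||x'|\qquad\text{and}\qquad\ip{x_\theta}{x'_{1-\theta}}\le0 .
\]
\item[(R) Richness.] There are $r_0,r_1>0$ such that, for all large $n$, some $\bp\in\Pi$ has $\sqrt n\,d(\bp)\ge r_0$ and $\sqrt n\,|x|\le r_1$.
\end{description}
Under (A), $|x|/\sqrt2\le|x_1-x_0|\le|x|$, so $d$ and $|x|$ are comparable. Condition (R) then holds for every connected $\Pi$ with more than one element.

We say that $\Pi$ has \emph{tangent set} $\mathcal H$ if every point of $\mathcal H$ is the limit of a sequence $\sqrt n\,x^n$ with $\bp^n\in\Pi$, and every cluster point of such a sequence lies in $\mathcal H$. In the \emph{Gaussian game} on $\mathcal H$, Nature picks $h=(h_1,h_0)\in\mathcal H$. The DM observes $Z\sim\mathcal N(h_\theta,I)$ in the Euclidean space $\{f:\sum_if(i)=0\}$ with inner product $\ip\cdot\cdot$. Regret $\tilde R$ is defined as in \eqref{eq:regret}.

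\subsection{Main Result}

CLL's Theorem 5 asserts that, under (O), the maximum of $d$ on the support of $\sigma_n$ is $\Theta(1/\sqrt n)$. Some richness is plainly needed, since a finite $\Pi$ has no experiments at that scale. But the assertion fails even when (R) holds.

\begin{proposition}\label{prop:counter}
Let $\mu=\frac12$, let regret be quadratic, and let
\[
\pi_1=\tfrac14(1+t,1-t,1+u,1-u),\qquad\pi_0=\tfrac14(1-t,1+t,1-u,1+u).
\]
Let $\Pi$ consist of the pairs $(t,u)\in[0,\frac12]^2$ with $u=0$, $t=\frac12$ or $u=\frac12$. Then $\Pi$ is connected, satisfies (O) and (R), and satisfies the inequalities in (A) with $\kappa=0$. For all large $n$, every equilibrium has $\sigma_n(d\ge\frac12)>4^{-n}$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:counter}.\end{proof}

\begin{theorem}\label{thm:main}
The following statements hold for every sequence of equilibria, with constants that depend only on $\Pi$, $G$ and $\mu$.
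\begin{enumerate}
\item \textbf{Mass.} Assume (O) or (A). There are $C,c>0$ such that
\[
V_n\,\sigma_n\big(\sqrt n\,d\ge r\big)\le Ce^{-cr^2}\qquad\text{for all $n\ge1$ and $r>0$.}
\]
If (R) also holds, then $\liminf V_n>0$, and there are $\varepsilon,r',r''>0$ such that $\sigma_n(r'\le\sqrt n\,d\le r'')\ge\varepsilon$ for all large $n$.
\item \textbf{Support.} Assume (A). Then $\liminf V_n>0$ if and only if (R) holds. In that case the maxima of $d$ and of $|x|$ on the support of $\sigma_n$ are both $\Theta(1/\sqrt n)$.
\item \textbf{Value.} Assume (A), and let $\Pi$ have a tangent set $\mathcal H\ne\{0\}$. Then the Gaussian game on $\mathcal H$ has an equilibrium, its value is positive, and $V_n$ converges to that value. Every weak limit point of the law of $\sqrt n\,x$ under $\sigma_n$ is an equilibrium strategy for Nature in that game.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

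Proposition~\ref{prop:counter}, with $r=\sqrt n/2$, shows that the order $r^2$ in part 1 cannot be improved. It also shows that part 2 fails if $\kappa=0$ is allowed, even under (O).

Call $\Pi$ \emph{monotone} if $\mathcal S$ can be ordered so that, for every $\bp\in\Pi$, the ratio $\pi_1/\pi^0$ is nondecreasing and $\pi_0/\pi^0$ is nonincreasing.

\begin{corollary}\label{cor}
Assume (O). If signals are binary or $\Pi$ is monotone, then (A) holds. In these cases the conclusion of CLL's Theorem 5 holds if and only if (R) does.
\end{corollary}
\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

\subsection{Proof Intuition}

\paragraph{Why is the mass local?}
The DM could override her rule and announce the state whenever the evidence is overwhelming. This costs almost nothing against any experiment, and it removes nearly all regret against strong ones. Since the override cannot be profitable in equilibrium, strong experiments must be rare.

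\paragraph{Why is the support local?}
Rare experiments may still lie in the support, so a second argument is needed. Nature puts substantial weight on experiments of strength of order $1/\sqrt n$. Under (A), data from a much stronger experiment look like decisive evidence when read through these weak experiments, and no experiment reads them as evidence for the wrong state. The equilibrium rule therefore learns the state, and the strong experiment is not a best response.

\section{Related Literature}

\subsection{Robust Beliefs and Least Favorable Priors}

The model, the two-point conjecture and the limit game are due to CLL. The idea of counting the peaks of regret through a rescaled derivative comes from the proof of their Theorem 2. Regret against an informed Bayesian is also the criterion in robust forecast aggregation \citep{ABS,Guo}, where the aggregator observes forecasts rather than signals.

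Two-point least favorable priors are known in other problems. Examples include a normal mean confined to a short interval \citep{CS} and Gaussian treatment choice under mean square regret \citep{KLQ}. \citet{Dytso} give general bounds on the number of mass points under Bregman loss. \citet{Stoye} solves finite-sample treatment choice problems by the game-theoretic method. These results concern different losses and do not yield Theorem~\ref{thm:two}.

\subsection{Asymptotic Statistics and Large Deviations}

Our Gaussian approximation is the standard local asymptotic normality argument \citep{vdV}, which \citet{HP} apply to treatment choice. The additional step here is to prove that Nature's equilibrium support is local. The override rule resembles Hodges' estimator \citep[Chapter 8]{vdV}. The frontier in Theorem~\ref{thm:price} has the form of the error-exponent trade-off of \citet{Hoeffding}.

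\section{Conclusion}

With symmetric binary signals, Nature mixes noise with exactly one informative precision at every sample size. With general signals, the $1/\sqrt n$ law holds for Nature's mass under orientation and richness, and for Nature's support under alignment and richness. It can fail for the support when one experiment ignores the signals that another uses.

Two questions remain open. We have proved the two-point structure only for the quadratic and logarithmic rules under a uniform prior. And although alignment cannot be relaxed to $\kappa=0$, we do not claim that it is necessary for the support to collapse.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

Parametrize reports by $\eta=G'(a)$. Then $B_G(q\|a)=G(q)-q\eta+G^*(\eta)$, where $G^*$ is the convex conjugate, so regret is convex and continuous in $\eta$. It is continuous in $\bp$ by \eqref{eq:regret}. The theorem of \citet{Sion} states that a separately continuous convex--concave function on a product of convex sets, one of them compact, has equal upper and lower values. Nature's optimum is attained because $\Delta(\Pi)$ is compact. The DM's optimum is attained by compactness when $G\in C^1[0,1]$. For the logarithmic rule it is attained because regret at the uninformative experiment tends to infinity with $\max_K|\eta(K)|$.

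For every $\sigma$ and $a$, conditioning on $K$ gives
\begin{equation}\label{eq:excess}
R_n(a,\sigma)-R_n(a_\sigma,\sigma)=\E_\sigma B_G\big(a_\sigma(K)\,\|\,a(K)\big).
\end{equation}
So the DM's best response is $a_\sigma$. The last claim follows from Nature's optimality and continuity in $\bp$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

Write $\pi=e^s/(2\cosh s)$ with $s\in[0,\infty]$, and let $X=2K-n$. The Oracle's half log-odds are $sX$. A report with half log-odds $u$ loses $L(u)$ in state 1 and $L(-u)$ in state 0. Here $L(u)=(1+e^{2u})^{-2}$ for the quadratic rule and $L(u)=\log(1+e^{-2u})$ for the logarithmic rule. In both cases
\[
-L'(u)=\chi e^{-u}g(u),\qquad g=\sech^m,
\]
with $(m,\chi)=(3,\frac12)$ and $(m,\chi)=(1,1)$ respectively.

\subsubsection*{Step 1: Bayes rules and a bound on the value}

Let $\sigma$ be any strategy that is not a point mass. For $x=2k-n$, put $N(x)=\int\pi^k(1-\pi)^{n-k}d\sigma>0$. The Bayes rule has half log-odds
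\[
\lambda(x)=\tfrac12\log\frac{N(x)}{N(-x)}.
\]
The sequence $N$ is nondecreasing, and $N(n)>N(n-2)$. Hence $\lambda$ is odd and nondecreasing, and $\lambda(n)>\lambda(n-2)$. By Cauchy--Schwarz, $N$ is log-convex. For odd $n\ge3$ we thus have $N(3)/N(1)\ge N(1)/N(-1)$ and $N(-1)\ge N(-3)$, which give
\begin{equation}\label{eq:lambda}
\lambda(3)\ge2\lambda(1).
\end{equation}

Consider next the \emph{sign rule}, which reports $\bar a$, $\frac12$ or $1-\bar a$ as $X$ is positive, zero or negative. Since $B_G(q\|\bar a)$ is convex in $q$, its regret is at most $\max\{B_G(\frac12\|\bar a),B_G(1\|\bar a)\}$. Take $\bar a=\frac34$ for the quadratic rule and $\bar a=\frac45$ for the logarithmic rule. We obtain
\begin{equation}\label{eq:vbar}
V_n\le\bar v,\qquad\text{where $\bar v=\tfrac1{16}$ or $\bar v=\log\tfrac54$ respectively.}
\end{equation}

\subsubsection*{Step 2: The derivative of regret}

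Let $p$ be the law of a sum of $n-1$ independent fair signs. By symmetry, $R_n(a_\sigma,\pi)=\E[L(\lambda(X))-L(sX)\mid\theta=1]$. For a fixed function $\varphi$,
\[
\frac{d}{d\pi}\E[\varphi(X)\mid\theta=1]=\frac{n}{\cosh^{n-1}s}\sum_yp(y)e^{sy}\,[\varphi(y+1)-\varphi(y-1)].
\]
The dependence of $L(sX)$ on $s$ contributes a multiple of $\E[XL'(sX)\mid\theta=1]$. This is zero, because $xe^{sx}L'(sx)=-\chi xg(sx)$ is odd in $x$. Therefore
\begin{equation}\label{eq:deriv}
\partial_\pi R_n(a_\sigma,\pi)=\frac{\chi n}{\cosh^{n-1}s}\,\big[H(s)-W(s)\big],
\end{equation}
where
\begin{align*}
W(s)&=\sum_yp(y)\,\delta_y\,e^{sy},&\delta_y&=\int_{\lambda(y-1)}^{\lambda(y+1)}e^{-u}g(u)\,du\ge0,\\
H(s)&=\sum_yp(y)F_y(s),&F_y(s)&=\int_{-s}^{s}\cosh v\;g(sy+v)\,dv .
\end{align*}
In $H$ we have averaged the terms for $y$ and $-y$, which replaces $e^{-v}$ by $\cosh v$.

\subsubsection*{Step 3: A differential inequality for the Oracle}

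Put $\psi=-g'$, so that $\psi(u)=m\sinh u/\cosh^{m+1}u$. For $s>0$ define
\[
\phi_x=x^2\psi(sx),\qquad I_y=\int_{-s}^s\sinh v\;\psi(sy+v)\,dv,\qquad C_s=\int_0^s\sinh v\,\frac{\sinh mv}{\sinh ms}\,dv<\cosh s .
\]
Write $F_y=\int_{s(y-1)}^{s(y+1)}\cosh(u-sy)g(u)\,du$ and $g_\pm=g(s(y\pm1))$. Differentiating twice in $s$ gives
\[
F_y''=y^2F_y-(y^2-1)(g_++g_-)\sinh s-(\phi_{y+1}-\phi_{y-1})\cosh s .
\]
Integration by parts gives $F_y=(g_++g_-)\sinh s+I_y$. Hence
\begin{equation}\label{eq:identity}
F_y''-F_y=(y^2-1)I_y-(\phi_{y+1}-\phi_{y-1})\cosh s .
\end{equation}
The next lemma bounds the first term by a telescoping one.

\begin{lemma}\label{lem:local}
For $m\in\{1,3\}$, $s>0$ and every integer $y$,
\[
(y^2-1)I_y\le C_s(\phi_{y+1}-\phi_{y-1}).
\]
\end{lemma}

\begin{proof}
Both sides are even in $y$. For $y\in\{0,1\}$ the left side is nonpositive and the right side is positive. So let $y\ge2$, $u=sy$ and $r=(y+1)/(y-1)$.

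On $(0,\infty)$, the function
\[
\omega(z)=(\log\psi)'(z)=\frac{2}{\sinh2z}-m\tanh z
\]
is decreasing and convex, and $-m\le\omega(z)\le1/z$. For $0\le v\le s$, put
\[
A(v)=\sqrt{\psi(u+v)\psi(u-v)},\qquad\Delta(v)=\frac12\int_{u-v}^{u+v}\omega,\qquad\alpha=\frac{\Delta(s)}s\ge-m .
\]
Since $\omega$ is decreasing, $A$ is nonincreasing. Since $\omega$ is convex, $\Delta(v)/v$ is nondecreasing, so $\Delta(v)\le\alpha v$. Consequently
\[
I_y=2\int_0^s\sinh v\,A(v)\sinh\Delta(v)\,dv\le2\int_0^s\sinh v\,A(v)\sinh(\alpha v)\,dv .
\]
Also,
\[
\frac{\phi_{y+1}-\phi_{y-1}}{y^2-1}=r\psi(u+s)-\frac{\psi(u-s)}{r}=2A(s)\sinh(\alpha s+\log r).
\]
It therefore suffices to prove, for $0<v\le s$, that
\begin{equation}\label{eq:pointwise}
\frac{A(v)\sinh\alpha v}{\sinh mv}\le\frac{A(s)\sinh(\alpha s+\log r)}{\sinh ms}.
\end{equation}

\emph{Case $\alpha\le0$.} As $|\alpha|\le m$, the ratio $\sinh(|\alpha|v)/\sinh(mv)$ is nonincreasing in $v$. So is $A$. The left side of \eqref{eq:pointwise} is thus at most its value at $v=s$, which is at most the right side.

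\emph{Case $\alpha>0$.} Now $\omega(s)\ge\omega(u-s)>0$, which means $m\sinh^2s<1$. Hence $ms<\sqrt m<2$, and so $\sinh ms\le2ms$. Since $u\ge2s$, we have $\sinh^2u\ge4\sinh^2s$ and $\cosh^2u\ge(1+2\sinh^2s)^2\ge8\sinh^2s$. Thus
\[
\frac{A(0)^2}{A(s)^2}=\frac{\sinh^2u}{\sinh^2u-\sinh^2s}\Big(1+\frac{\sinh^2s}{\cosh^2u}\Big)^{m+1}\le\frac43\Big(\frac98\Big)^4<\frac94 .
\]
Using $\sinh\alpha v\le(v/s)\sinh\alpha s$ and $\sinh mv\ge mv$, we get
\[
\frac{A(v)\sinh\alpha v}{\sinh mv}\le\frac{A(0)\sinh\alpha s}{ms}\le\frac{3A(s)\sinh\alpha s}{\sinh ms}.
\]
Finally, $\omega(z)\le1/z$ gives $2\alpha s\le\log r$. Hence $3\sinh\alpha s\le\sinh3\alpha s\le\sinh(\alpha s+\log r)$, which proves \eqref{eq:pointwise}.
\end{proof}

Set $\tau=\frac34$ if $n=3$, and $\tau=1$ otherwise.

\begin{lemma}\label{lem:H}
$H''<\tau H$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:identity} and Lemma~\ref{lem:local},
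\begin{equation}\label{eq:tele}
F_y''-F_y\le-(\cosh s-C_s)(\phi_{y+1}-\phi_{y-1}).
\end{equation}
Summation by parts gives
\[
\sum_yp(y)(\phi_{y+1}-\phi_{y-1})=\sum_x\phi_x\,[p(x-1)-p(x+1)].
\]
Since $p$ is symmetric and unimodal, each term on the right is nonnegative, and the term $x=n$ is positive. Hence $H''<H$.

For $n=3$, write $H=\frac14(F_0+S)$ with $S=F_{-2}+F_0+F_2$. Summing \eqref{eq:tele} gives $S''<S$. Moreover $F_0'=2\sech^{m-1}s$, so $F_0''\le0$. Also $F_{\pm2}\le F_0$, so $H\le F_0$. Therefore $H''<\frac14S=H-\frac14F_0\le\frac34H$.
\end{proof}

\subsubsection*{Step 4: A differential inequality for the DM}

\begin{lemma}\label{lem:W}
If $n\ge2$ and $R_n(a_\sigma,\frac12)\le\bar v$, then $W''\ge\tau W$.
\end{lemma}

\begin{proof}
We have $W''-\tau W=\sum_yp(y)(y^2-\tau)\delta_ye^{sy}$. If $n$ is even, then $y$ is odd and every term is nonnegative.

Let $n\ge3$ be odd, so that only the term $y=0$ is negative. Put $z=\lambda(1)$. By \eqref{eq:lambda},
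\[
\delta_2e^{2s}+\delta_{-2}e^{-2s}=2\int_z^{\lambda(3)}\cosh(2s-u)g(u)\,du\ge2\int_z^{2z}g,
\qquad\delta_0=2\int_0^z\sech^{m-1}.
\]
Since $p(2)/p(0)=(n-1)/(n+1)$, the ratio $(4-\tau)p(2)/(\tau p(0))$ equals $\frac{13}6$ for $n=3$ and is at least $2$ for $n\ge5$. It thus suffices to prove
\begin{equation}\label{eq:odd}
2\int_z^{2z}\sech^m\ge\int_0^z\sech^{m-1}.
\end{equation}
Regret at $\pi=\frac12$ is $\E\,\zeta(\lambda(X))$, where $\zeta=\frac14\tanh^2$ for the quadratic rule and $\zeta=\log\cosh$ for the logarithmic rule. At this precision $\Pr(|X|=1)\le\frac34$. The hypothesis and \eqref{eq:lambda} therefore give
\[
\tfrac34\zeta(z)+\tfrac14\zeta(2z)\le\bar v .
\]

\emph{Quadratic rule.} This inequality reads $3\tanh^2z+\tanh^22z\le1$. If $\cosh^22z\ge2$, then $\tanh^22z\ge\frac12$ and $\tanh z\ge\sqrt2-1$. The left side would then be at least $\frac{19}2-6\sqrt2>1$. So $\cosh^22z<2$, and
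\[
2\int_z^{2z}\sech^3\ge2\sech2z\,(\tanh2z-\tanh z)=2\sech^22z\,\tanh z\ge\tanh z .
\]
This is \eqref{eq:odd}.

\emph{Logarithmic rule.} The inequality reads $\cosh^3z\cosh2z\le(\frac54)^4<3$. If $\cosh2z\ge2$, then $\cosh^2z\ge\frac32$, and the left side would be at least $3$. So $\cosh2z<2$, and $2\int_z^{2z}\sech\ge2z\sech2z\ge z$. This is again \eqref{eq:odd}.
\end{proof}

\subsubsection*{Step 5: The shape of regret}

Suppose that $R_n(a_\sigma,\frac12)\le\bar v$, and put $f=H-W$. Then $f(0)<0$, since $H(0)=0$ and $\delta_{n-1}>0$.

The function $f$ has no local minimum in $(0,\infty)$ at which $f\le0$. For $n\ge2$ this is because $f''<\tau f$, by Lemmas~\ref{lem:H} and~\ref{lem:W}. For $n=1$ it is because $W$ is constant and $H=F_0$ is strictly increasing.

It follows that $f>0$ strictly between any two points at which $f\ge0$. So $\{f\ge0\}$ is a possibly empty interval, bounded away from $0$, and $f>0$ in its interior. By \eqref{eq:deriv}, regret strictly increases on this interval and strictly decreases on either side of it. Its only possible maximizers are $s=0$ and the right endpoint of the interval, which may be $\infty$.

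\subsubsection*{Step 6: Conclusion}

A mixture of $\frac12$ and $\frac34$ has positive Bayes regret, so $V_n>0$. A point mass has zero Bayes regret, so an equilibrium strategy $\sigma_n$ is not a point mass. By \eqref{eq:vbar}, Step 5 applies to $\sigma_n$. Hence $R_n(a_n,\cdot)$ has exactly two maximizers, $\frac12$ and some $\pi_n$, and they form the support of $\sigma_n$.

Saddle points of a zero-sum game are interchangeable. So every equilibrium rule is the Bayes rule of $\sigma_n$, and every equilibrium strategy of Nature is supported on $\{\frac12,\pi_n\}$. The weight is unique because $a^{w,\pi_n}(n)$ is strictly increasing in $w$. This proves part 1.

Let $n\ge3$. We have $H(s)\le2\sinh s$ and $W(s)\ge p(n-1)\delta_{n-1}e^{(n-1)s}$. Thus $f<0$ for large $s$, and so $\pi_n<1$. The pair $(w_n,\pi_n)$ therefore satisfies the two equations in part 2.

Conversely, let $(w,\pi)$ satisfy them, and let $s$ correspond to $\pi$. By the first equation, $R_n(a^{w,\pi},\frac12)$ equals a Bayes regret, so it is at most $\bar v$ and Step 5 applies. The first equation also forces $f>0$ somewhere in $(0,s)$. The second gives $f(s)=0$. Hence $s$ is the right endpoint of $\{f\ge0\}$, and both $\frac12$ and $\pi$ maximize regret. So $(w,\pi)$ is the equilibrium. \qed

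\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

Let $U_n(w,b)$ be the Bayes regret of the strategy with weight $1-w$ on $s=0$ and weight $w$ on $s=b/\sqrt n$. Let $U_\infty(w,b)$ be its counterpart in the limit game, with $b=2c$. By Theorem~\ref{thm:two}, for $n\ge3$ the equilibrium pair $(w_n,b_n)$ maximizes $U_n$ on $\Omega=(0,1)\times(0,\infty)$.

\paragraph{Step 1: Approximation.}
Put
\[
\Lambda_\pm=\exp\big(\pm bz-\epsilon^{-1}\log\cosh(b\sqrt\epsilon)\big),\qquad\bar\Lambda=\tfrac12(\Lambda_++\Lambda_-),
\]
\[
\Phi(w,b,z,\epsilon)=w\bar\Lambda\,G\Big(\frac{\Lambda_+}{2\bar\Lambda}\Big)+(1-w)G(\tfrac12)-(1-w+w\bar\Lambda)\,G\Big(\frac{1-w+w\Lambda_+}{2(1-w+w\bar\Lambda)}\Big).
\]
The function $\Phi$ extends smoothly to $\epsilon=0$. We have $U_n=\E\,\Phi(w,b,Z_n,1/n)$ and $U_\infty=\E\,\Phi(w,b,Z,0)$, where $Z_n$ is a normalized sum of $n$ fair signs and $Z$ is standard normal. Each partial derivative of $\Phi$ is $O(e^{C|z|})$ for some $C$, uniformly for $\epsilon\in[0,1]$ and $(w,b)$ in a compact subset of $\Omega$.

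Replace the signs by normal variables one at a time, as in Lindeberg's method. The first three moments agree, and the hybrid sums have uniformly bounded exponential moments. By Taylor's theorem, each replacement costs $O(n^{-2})$. Hence, locally uniformly on $\Omega$,
\begin{equation}\label{eq:lindeberg}
U_n-U_\infty=O(1/n),\qquad\nabla U_n-\nabla U_\infty=O(1/n).
\end{equation}

\paragraph{Step 2: Compactness.}
We have $V_n\ge U_n(\frac12,1)\to U_\infty(\frac12,1)>0$. Let $J$ indicate which precision Nature drew. For the logarithmic rule, $U_n$ is the conditional mutual information of $\theta$ and $J$ given $X$. It is therefore at most the conditional entropy of $J$ given $X$.

This entropy tends to zero if $w\to0$ or $w\to1$. It also tends to zero if $b,n\to\infty$. Indeed, $X/\sqrt n$ has conditional variance at most one and conditional mean $0$ or $\pm\sqrt n\tanh(b/\sqrt n)$, so $|X|$ then identifies $J$ with probability tending to one. Comparison with the constant rule $\frac12$ gives $U_n\le n\KL(\pi\|\frac12)\le b^2$. By Pinsker's inequality, these upper bounds also hold for the quadratic rule.

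So $(w_n,b_n)$ stays in a compact subset of $\Omega$. By \eqref{eq:lindeberg}, each of its limit points maximizes $U_\infty$.

\paragraph{Step 3: The limit equilibrium.}
Let $(w^*,b^*)$ maximize $U_\infty$. Let $a^*$ be its Bayes rule, with half log-odds $\lambda$, and let $\tilde R(b)$ be the regret of $a^*$ at $b$. The envelope theorem gives $\tilde R(b^*)=\tilde R(0)$ and $\tilde R'(b^*)=0$. Differentiating $\tilde R(b)=\E[L(\lambda(Z+b))-L(b(Z+b))]$ gives
\[
\tilde R'(b)=\chi e^{-b^2/2}f(b),\qquad f(b)=b\,\E g(bZ)-\E\big[e^{bZ-\lambda(Z)}g(\lambda(Z))\lambda'(Z)\big].
\]
The second expectation is positive and convex in $b$. Gaussian integration by parts shows that the second derivative of $b\,\E g(bZ)$ is $\E[Z^3g'(bZ)]<0$. So $f$ is strictly concave and $f(0)<0$. This is CLL's concavity argument in shorter form.

As $\tilde R(b^*)=\tilde R(0)$, the function $f$ is positive somewhere in $(0,b^*)$. Since $f(b^*)=0$, we get $\tilde R''(b^*)<0$, and $0$ and $b^*$ are the only maximizers of $\tilde R$. We have thus found a saddle point. It is unique, up to null sets of observations, by the interchange argument used for Theorem~\ref{thm:two}. Hence $(w_n,b_n)\to(w^*,b^*)$.

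\paragraph{Step 4: The rate.}
By \eqref{eq:excess},
\[
U_\infty(w,b)=(1-w)\tilde R(0)+w\tilde R(b)-D(w,b),\qquad D(w,b)=\E_{w,b}B_G(a_{w,b}\|a^*)\ge0,
\]
where $a_{w,b}$ is the Bayes rule. At $(w^*,b^*)$, the first two terms have Hessian $\mathrm{diag}(0,w^*\tilde R''(b^*))$. The function $D$ vanishes there, so its Hessian is positive semidefinite. Moreover $D_{ww}=\E[G''(a^*)(\partial_wa_{w,b})^2]>0$ there. Hence the Hessian of $U_\infty$ is negative definite at $(w^*,b^*)$.

Since $\nabla U_n(w_n,b_n)=0$, \eqref{eq:lindeberg} now gives $(w_n,b_n)=(w^*,b^*)+O(1/n)$ and $V_n=V^*+O(1/n)$. Finally, $\pi_n=\frac12+\frac12\tanh(b_n/\sqrt n)$ and $b^*=2c^*$. \qed

\subsection{Proof of Theorem~\ref{thm:price}}\label{app:price}

Put $s_n=b_n/\sqrt n$ and $\Lambda_\pm=e^{\pm s_nX}/\cosh^ns_n$. By \eqref{eq:rule},
\begin{equation}\label{eq:error}
1-a_n=\frac{1-w_n+w_n\Lambda_-}{2(1-w_n)+w_n\Lambda_++w_n\Lambda_-}.
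\end{equation}

\paragraph{Part 1.}
By symmetry we may condition on $\theta=1$. Let $t=2\pi-1$. On the event $X\ge tn/2$, we have $(1-a_n)\Lambda_+\to(1-w^*)/w^*$ uniformly. The complementary event has probability at most $e^{-nt^2/8}$. On it, both $(1-a_n)^2$ and $\Lambda_+^{-2}$ are at most $e^{O(\sqrt n)}$. Since $b_n=b^*+O(1/n)$,
\[
\E\Lambda_+^{-2}=\cosh^{2n}s_n\,(\cosh2s_n-t\sinh2s_n)^n=\exp\big(b^{*2}+2b^{*2}(1-t^2)-2b^*t\sqrt n+o(1)\big).
\]
The complementary event is therefore negligible. Substituting $b^*=2c^*$ and $1-t^2=4\pi(1-\pi)$ gives the claim.

\paragraph{Part 2.}
Let $\tilde a_n$ satisfy the regret bound. Fix $\rho'\in(\frac12,\rho)$ and put $k=\lfloor\rho'n\rfloor$. By \eqref{eq:excess},
\[
(1-w_n)\,2^{-n}\binom nk\big(\tilde a_n(k)-a_n(k)\big)^2\le e^{-n\KL(\rho\|1/2)} .
\]
Since $2^{-n}\binom nk=e^{-n\KL(\rho'\|1/2)+o(n)}$, the difference $\tilde a_n(k)-a_n(k)$ is exponentially small. By \eqref{eq:error}, $1-a_n(k)\ge e^{-O(\sqrt n)}$. Hence
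\[
\mathcal L_n(\tilde a_n,\pi)\ge\tfrac12\Pr(K=k\mid\theta=1)\,(1-\tilde a_n(k))^2\ge e^{-n\KL(\rho'\|\pi)+o(n)}.
\]
Letting $\rho'\uparrow\min\{\rho,\pi\}$ gives the bound.

To attain it, report $1$ if $K\ge\rho n$, report $0$ if $K\le(1-\rho)n$, and follow $a_n$ otherwise. This raises the loss only when it announces the wrong state. By Chernoff's bound, that has probability at most $e^{-n\KL(\rho\|1/2)}$ under every precision, so the regret bound holds. For $\pi>\rho$, the loss is at most $\Pr(K<\rho n\mid\theta=1)\le e^{-n\KL(\rho\|\pi)}$. For $\pi\le\rho$, the loss is at most one.

\paragraph{Part 3.}
Use the same rule with $\rho=\frac12+\frac12n^{-1/4}$. Then $n\KL(\rho\|\frac12)\ge\sqrt n/2$ and $\KL(\rho\|\pi)\to\KL(\frac12\|\pi)$. No rule has a lower loss than the Oracle, whose loss is at least $\frac14\Pr(K\le n/2\mid\theta=1)=e^{-n\KL(1/2\|\pi)+o(n)}$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

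For either state,
\begin{gather*}
\KL(\pi_\theta\|\pi'_{1-\theta})-\KL(\pi_\theta\|\pi'_\theta)=\frac t2\log\frac{1+t'}{1-t'}+\frac u2\log\frac{1+u'}{1-u'}\ge0,\\
\ip{x_\theta}{x'_\theta}=-\ip{x_\theta}{x'_{1-\theta}}=\tfrac12(tt'+uu')\ge0 .
\end{gather*}
The segment $u=0$ gives (R). We have $d=t+u$, which is at least $\frac12$ whenever $u>0$.

We first bound $V_n$. The statistic $Y=K_1-K_2+K_3-K_4$ is a sum of $n$ independent signs and has conditional mean $\pm nd/2$. Consider the rule that reports $1$ if $Y>n/8$ and $0$ if $Y<-n/8$. Otherwise it reports $\frac34$, $\frac12$ or $\frac14$ according to the sign of $K_1-K_2$. By Hoeffding's inequality, its regret is at most $e^{-n/128}$ when $u>0$. When $u=0$, the argument for \eqref{eq:vbar} bounds its regret by $\frac1{16}+e^{-n/128}$. So $V_n\le\frac1{16}+o(1)$.

Suppose that $\sigma_n(u>0)\le4^{-n}$ along a subsequence of equilibria. Under every experiment and state, each signal sequence has probability between $8^{-n}$ and $(3/8)^n$. The posterior probability of $\{u>0\}$ is thus at most $(3/4)^n/(1-4^{-n})$ at every sample. So $a_n$ is uniformly within $o(1)$ of the Bayes rule of $\sigma_n(\cdot\mid u=0)$, which depends only on $(K_1,K_2)$.

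Under the experiment $(t,u)=(0,\frac12)$, the pair $(K_1,K_2)$ is independent of $\theta$. The DM's loss there is at least $\frac14-o(1)$, while the Oracle's loss tends to zero. Regret then exceeds $V_n$, contradicting Lemma~\ref{lem:basic}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\nu=K/n$, $\bar\ell=\max\ell<\infty$ and $\Pi_\theta=\{\pi_\theta:\bp\in\Pi\}$. Distances to sets are in $\|\cdot\|_1$. For a distribution $P$ on $\mathcal S$, let $\Lambda(P)=\prod_i(P(i)/\pi^0(i))^{K_i}$.

\subsubsection*{Preliminary Lemmas}

\begin{lemma}\label{lem:sep}
Under (O) or (A), there is $\kappa_0>0$ such that $\dist(\pi_\theta,\Pi_{1-\theta})\ge\kappa_0\,d(\bp)$ for all $\bp\in\Pi$ and both $\theta$.
\end{lemma}

\begin{proof}
By symmetry take $\theta=1$. Under (A),
\[
|x_1-x_0'|\ge|x_1|\ge\sqrt\kappa\,|x|\ge\sqrt\kappa\,|x_1-x_0|,
\]
and the norms $|\cdot|$ and $\|\cdot\|_1$ are equivalent.

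Under (O), suppose that $\|\pi_1-\pi_0'\|_1/d(\bp)\to0$ along a sequence of pairs. By compactness we may assume that $\bp$ and $\bp'$ converge. In the limit $\pi_1=\pi_0'$. Condition (O) includes the inequality $\KL(\pi_0'\|\pi_0)\le\KL(\pi_0'\|\pi_1)$, so in the limit $\pi_0=\pi_1$, and both equal $\pi^0$. Along the sequence, $\pi_1$ is thus eventually bounded away from zero. By Pinsker's inequality and the bound of KL by $\chi^2$,
\[
\tfrac12\|\pi_0'-\pi_0\|_1^2\le\KL(\pi_0'\|\pi_0)\le\KL(\pi_0'\|\pi_1)\le C\|\pi_0'-\pi_1\|_1^2 .
\]
The triangle inequality gives $d(\bp)=O(\|\pi_1-\pi_0'\|_1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lan}
Let $\gamma_n$ be the law of $\sqrt n\,x$ under a strategy of Nature with Bayes rule $\hat a_n$. Suppose that all $\gamma_n$ lie on one compact set and that $\gamma_n\to\gamma$ weakly. Let $a_\gamma$ be the Gaussian Bayes rule. Then $R_n(\hat a_n,\bp^n)\to\tilde R(a_\gamma,h)$ whenever $\sqrt n\,x^n\to h$, and the Bayes regrets converge to $\tilde R(a_\gamma,\gamma)$. The same holds along subsequences.
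\end{lemma}

\begin{proof}
Under $\pi^0$, the vector $Z_n=\sqrt n(\nu-\pi^0)$ converges in law to $\mathcal N(0,I)$. Taylor's theorem gives
\[
\log\Lambda(\pi^0+f/\sqrt n)=\ip{Z_n}f-\tfrac12|f|^2+o(1),
\]
uniformly for bounded $f$ and $Z_n$. Now
\[
R_n(\hat a_n,\bp^n)=\E_{\pi^0}\big[\big(\mu\Lambda(\pi_1^n)+(1-\mu)\Lambda(\pi_0^n)\big)B_G(q\|\hat a_n)\big].
\]
As a function of $Z_n$, the integrand converges locally uniformly to its continuous Gaussian counterpart. It is uniformly integrable, because $B_G$ is bounded and $\E_{\pi^0}\Lambda(\pi^0+f/\sqrt n)^2=(1+|f|^2/n)^n\le e^{|f|^2}$. This proves the first claim. Since that claim holds along every convergent sequence and regrets are bounded, we may integrate it against $\gamma_n\to\gamma$. This gives the second claim.
\end{proof}

\subsubsection*{Proof of Part 1}

\paragraph{Step 1: The tail bound.}
Put $t=\kappa_0r/(4\sqrt n)$ and $T=\dist(\nu,\Pi_0)-\dist(\nu,\Pi_1)$. Let $a'$ report $1$ if $T>t$, report $0$ if $T<-t$, and follow $a_n$ otherwise. By Hoeffding's inequality and a union bound over subsets of $\mathcal S$, the event $\|\nu-\pi_\theta\|_1\le t$ fails with probability at most $\delta=2^{|\mathcal S|}e^{-nt^2/2}$.

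Suppose this event holds and $\theta=1$; the other state is symmetric. Then $T\ge-t$, so $a'$ either follows $a_n$ or reports the true state, which has zero loss. If also $\sqrt n\,d\ge r$, then Lemma~\ref{lem:sep} gives $T\ge\kappa_0d-2t>t$, so $a'$ reports the true state.

By \eqref{eq:regret}, $R_n(a',\bp)\le V_n+\bar\ell\delta$ for all $\bp$, and $R_n(a',\bp)\le\bar\ell\delta$ when $\sqrt n\,d\ge r$. Therefore
\[
V_n\le R_n(a',\sigma_n)\le V_n\big[1-\sigma_n(\sqrt n\,d\ge r)\big]+\bar\ell\delta .
\]
This is the tail bound, with $C=2^{|\mathcal S|}\bar\ell$ and $c=\kappa_0^2/32$.

\paragraph{Step 2: Richness gives positive regret.}
Let $\bp^n$ be as in (R). Every subsequence has a further subsequence along which $\sqrt n\,x^n\to h$ with $h_1\ne h_0$. Let Nature mix equally between $\bp^n$ and the uninformative experiment. By Lemma~\ref{lem:lan}, the Bayes regret converges to that of the equal mixture of $h$ and $0$ in the Gaussian game. This limit is positive, since the two Gaussian Oracles disagree almost everywhere and all densities are positive. Hence $\liminf V_n>0$.

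\paragraph{Step 3: Positive regret gives mass at scale $1/\sqrt n$.}
Assume only that $V_n\ge v>0$ for all large $n$. Let $r'$ be small, and let $\sqrt n\,d(\bp)<r'$. Since $\Pi$ is compact with a unique uninformative element, $\bp$ is close to $(\pi^0,\pi^0)$. So $\KL(\pi_1\|\pi_0)\le C_1d^2$ for a constant $C_1$. By Pinsker's inequality, the regret of the constant rule $\mu$ at $\bp$ is at most
\[
2\|G'\|_\infty\,\E|q-\mu|=2\|G'\|_\infty\,\mu(1-\mu)\,\|\pi_1^{\otimes n}-\pi_0^{\otimes n}\|_1\le C_2r' .
\]
Hence $v\le C_2r'+\bar\ell\,\sigma_n(\sqrt n\,d\ge r')$. Choose $r'$ with $C_2r'\le v/2$. By Step 1, choose $r''$ so that the mass with $\sqrt n\,d\ge r''$ is at most $v/(4\bar\ell)$. Then
\begin{equation}\label{eq:mass}
\sigma_n\big(r'\le\sqrt n\,d\le r''\big)\ge\varepsilon:=v/(4\bar\ell)\qquad\text{for all large $n$.}
\end{equation}

\subsubsection*{Proof of Part 2}

Under (A), $d$ and $|x|$ are comparable. So Steps 2 and 3 show that (R) is equivalent to $\liminf V_n>0$. Assume that these hold. Then \eqref{eq:mass} gives the lower bound on both maxima. It also gives constants $r_-,r_+>0$ such that the set
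\[
E_n=\{\bp'\in\Pi:r_-\le\sqrt n\,|x'|\le r_+\}
\]
has $\sigma_n(E_n)\ge\varepsilon$ for large $n$. For such $n$ every sample has positive probability. Thus
\[
a_n=\frac{\mu N_1}{\mu N_1+(1-\mu)N_0},\qquad N_\theta=\int\Lambda(\pi'_\theta)\,d\sigma_n(\bp').
\]

Fix any $\bp\in\Pi$, put $D=\sqrt n\,|x|$, and let the data come from $\pi_1$. The second inequality in (A) gives
\begin{equation}\label{eq:N0}
\E N_0=\int\big(1+\ip{x_1}{x_0'}\big)^n\,d\sigma_n(\bp')\le1,
\end{equation}
because $1+\ip{x_1}{x_0'}=\sum_i\pi_1(i)\pi_0'(i)/\pi^0(i)$ lies in $[0,1]$.

Next let $\bp'\in E_n$, and put $p_0=\min_i\pi^0(i)$ and $\xi=\sqrt n\,|\nu-\pi_1|$. For large $n$ we have $|x_1'(i)|\le\pi^0(i)/2$ for every $i$. The inequality $\log(1+z)\ge z-z^2$ for $|z|\le\frac12$ and the first inequality in (A) give
\[
\log\Lambda(\pi_1')\ge n\ip{\nu-\pi^0}{x_1'}-\frac{r_+^2}{p_0}\ge\kappa r_-D-r_+\xi-\frac{r_+^2}{p_0}.
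\]
Hence
\begin{equation}\label{eq:N1}
N_1\ge\varepsilon\exp\big(\kappa r_-D-r_+\xi-r_+^2/p_0\big),\qquad\text{where }\E\xi^2\le1/p_0 .
\end{equation}

By \eqref{eq:N0}, \eqref{eq:N1} and Markov's inequality, $a_n\to1$ in probability as $D\to\infty$. This convergence is uniform in $\bp$ and in large $n$. Symmetrically, $a_n\to0$ in state 0. The loss $\ell$ is continuous and vanishes at the true state. So there is $D_0$ such that $R_n(a_n,\bp)<v\le V_n$ whenever $D\ge D_0$ and $n$ is large. By Lemma~\ref{lem:basic}, no such $\bp$ lies in the support of $\sigma_n$. This gives the upper bound on both maxima.

\subsubsection*{Proof of Part 3}

By (A), a nonzero $h\in\mathcal H$ has $h_1\ne h_0$, so (R) holds. By part 2, the laws $\gamma_n$ of $\sqrt n\,x$ under $\sigma_n$ lie on one compact set. Take any subsequence along which $\gamma_n\to\gamma$. Then $\gamma$ is supported on $\mathcal H$, and Lemma~\ref{lem:lan} gives $V_n\to\tilde R(a_\gamma,\gamma)$.

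For $h\in\mathcal H$, choose $\bp^n\in\Pi$ with $\sqrt n\,x^n\to h$. Passing to the limit in $R_n(a_n,\bp^n)\le V_n$ gives $\tilde R(a_\gamma,h)\le\tilde R(a_\gamma,\gamma)$. So $(a_\gamma,\gamma)$ is a saddle point of the Gaussian game. All saddle points have the same value. Hence the whole sequence $V_n$ converges to that value, which is positive by part 2. \qed

\subsection{Proof of Corollary~\ref{cor}}\label{app:cor}

Applying (O) with the uninformative experiment in the first position gives
\begin{equation}\label{eq:balance}
\KL(\pi^0\|\pi_1)=\KL(\pi^0\|\pi_0)\qquad\text{for all }\bp\in\Pi .
\end{equation}
If $|x_\theta|$ is small, then $\KL(\pi^0\|\pi_\theta)=O(|x_\theta|^2)$, and Pinsker's inequality gives $|x_{1-\theta}|=O(|x_\theta|)$. Otherwise the same bound holds because $|x_{1-\theta}|$ is bounded. So $|x_1|$, $|x_0|$ and $|x|$ are comparable.

Let $\Pi$ be monotone. The inner product $\ip{x_\theta}{x'_{\theta'}}$ is the covariance, under $\pi^0$, of $x_\theta/\pi^0$ and $x'_{\theta'}/\pi^0$. Two nonconstant nondecreasing functions on a finite ordered set have strictly positive covariance under a distribution with full support. By compactness, their correlation is bounded away from zero. This yields both inequalities in (A).

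Now let signals be binary, and identify each distribution with the probability of the high signal. By \eqref{eq:balance}, the two distributions of an informative experiment lie strictly on opposite sides of $\pi^0$. Suppose that $\pi_0<\pi^0<\pi_1$ and $\pi_1'<\pi^0<\pi_0'$. If $\pi_0'\le\pi_1$, then $\KL(\pi_1\|\pi_0')<\KL(\pi_1\|\pi_1')$. Otherwise $\KL(\pi_0'\|\pi_1)<\KL(\pi_0'\|\pi_0)$. Either inequality contradicts (O), so $\Pi$ is monotone.

The last assertion of the corollary follows from part 2 of Theorem~\ref{thm:main}. \qed

\end{document}
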